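\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\epsilon\varepsilon
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wphi}{\widetilde{\phi}}
\newcommand{\mb}{(p_1,\ldots,p_n)\text{-}mb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of multilinear transference]{A short proof of multilinear transference from Fourier to Schur multipliers on non-commutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Caspers, Krishnaswamy-Usha and Vos proved that the multiplicatively bounded $(p_1,\ldots,p_n)$-norm of a multilinear Fourier multiplier on a unimodular group dominates that of the corresponding Schur multiplier. We give a short, self-contained proof. It tests the multiplier on translates of one element of the group von Neumann algebra, which is almost a projection and has small frequency support. The same element serves for all exponents, and the only $L_p$-estimate needed is H\"older's inequality. The proof also covers measurable symbols, groups that are not second countable, and the endpoint $p_i=p=1$ that was left open.
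\end{abstract}

\maketitle

\section{Introduction}

A bounded function $\phi$ on a locally compact group $G$ gives rise to a Fourier multiplier on the non-commutative $L_p$-spaces of the group von Neumann algebra $\cL G$. It also gives rise to a Schur multiplier, with symbol $\phi(st^{-1})$, on the Schatten classes $S_p(L_2(G))$. Transference theorems compare these two maps. They are used both to construct multipliers \cite{PRS} and to disprove approximation properties \cite{LS}.

For $p=\infty$ the two completely bounded norms agree, by a theorem of Bo\.zejko and Fendler \cite{BF}. For finite $p$ the Fourier norm dominates the Schur norm, with equality for amenable groups. This is due to Neuwirth and Ricard \cite{NR} for discrete groups, and to Caspers and de la Salle \cite{CS} for completely bounded multipliers of the Fourier algebra of a locally compact group. Equality can fail without amenability \cite{GPPW}. Caspers, Krishnaswamy-Usha and Vos \cite{CKV} established the multilinear theorem for unimodular groups, and Vos \cite{Vos} extended it to non-unimodular groups.

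The aim of this note is to give a simple proof of the main theorem of \cite{CKV}. We obtain it in the following form (Theorem \ref{Thm=Main}). The norms are recalled in Section \ref{Sect=Prelim}.

\begin{theoremx}\label{Thm=A}
Let $G$ be a unimodular locally compact group, and suppose that $1\le p,p_1,\ldots,p_n\le\infty$ satisfy $p^{-1}=\sum_{i=1}^n p_i^{-1}$. For $\phi\in L_\infty(G^{\times n})$ put
\[
\wphi(s_0,\ldots,s_n)=\phi(s_0s_1^{-1},\ldots,s_{n-1}s_n^{-1}).
\]
If the Fourier multiplier $T_\phi$ is $(p_1,\ldots,p_n)$-multiplicatively bounded, then so is the Schur multiplier $M_{\wphi}$, and
\[
\|M_{\wphi}\|_{\mb}\le\|T_\phi\|_{\mb}.
\]
\end{theoremx}

In \cite[Theorem 3.1]{CKV} it is assumed in addition that $\phi$ is continuous, that $G$ is second countable and that all $p_i>1$. The case where some $p_i=1$ is left open in \cite[Remark 3.3]{CKV}, and is also excluded in \cite[Theorem A]{Vos}.

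The proofs in \cite{CKV} and \cite{Vos} test $T_\phi$ on translates of fractional powers $h^{2/p_i}$, where $h$ is the modulus of an element with small frequency support. Such powers need not have small frequency support. To control them, the symbol is smoothed, cut off and expressed through nested linear multipliers, as in \cite[Lemma 4.6]{CJKM}. These are then handled with the intertwining result \cite[Proposition 3.9]{CJKM}, which goes back to the theory of almost multiplicative maps in \cite{CPPR}. A separate theorem \cite[Theorem 2.2]{CKV} reduces the Schur multiplier to finite sets.

We use none of these results. Our starting point is that a projection equals all its positive powers. Lemma \ref{Lem=Projection} produces an element $0\le x\le1$ with small frequency support that is a projection up to a small relative error in trace. This $x$ replaces all the powers $h^{2/p_i}$, and the convergence argument becomes an estimate for a product of contractions on $L_2(G)$.

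Some ingredients are borrowed. Conjugation by a diagonal matrix of group elements is the usual transference device \cite{NR,CS,CKV}. For $n=1$, auxiliary symbols of the form \eqref{Eqn=Psi} and their weak* limits are used by Arhancet and Kriegler \cite[Section 4]{AK}. The passage to spectral projections in Lemma \ref{Lem=Projection} is a version of the level set argument of Cheeger \cite{Cheeger}, whose non-commutative forms appear in work of Connes \cite{Connes} and Hastings \cite{Hastings}. Our contribution is the use of almost projections as test elements, together with the resulting bound \eqref{Eqn=ProductBound}.

For completeness we also prove the converse for amenable groups (Theorem \ref{Thm=Amenable}). Here the inequality and the method are known \cite{NR,CS,CKV,Vos}; the equality in this generality comes from Theorem \ref{Thm=A}.

\begin{theoremx}\label{Thm=B}
In the setting of Theorem \ref{Thm=A}, let $G$ be amenable. Then
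\[
\|T_\phi\|_{(p_1,\ldots,p_n)}\le\|M_{\wphi}\|_{(p_1,\ldots,p_n)},\qquad
\|T_\phi\|_{\mb}=\|M_{\wphi}\|_{\mb}.
\]
\end{theoremx}

Section \ref{Sect=Prelim} fixes notation. Theorem \ref{Thm=A} is proved in Section \ref{Sect=FS} and Theorem \ref{Thm=B} in Section \ref{Sect=SF}.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{Conventions}
Throughout, $G$ is a unimodular locally compact group and $|B|$ is the Haar measure of $B\subseteq G$. Symbols are represented by bounded Borel functions. The exponents $p,p_1,\ldots,p_n$ are as in Theorem \ref{Thm=A}. We let $p_{n+1}$ be the conjugate exponent of $p$, so that $\sum_{i=1}^{n+1}p_i^{-1}=1$.

\subsection{The group von Neumann algebra}
Let $\lambda$ be the left regular representation and $\tau$ the Plancherel trace on $\cL G$. The operator $\lambda(f)$ has kernel $f(st^{-1})$, and its adjoint is $\lambda(f^*)$ with $f^*(t)=\overline{f(t^{-1})}$. The map $f\mapsto\lambda(f)$ extends to a unitary $L_2(G)\to L_2(\cL G)$. We write $\|\cdot\|_q$ for the $L_q$-norms of $(M_m\otimes\cL G,\Tr\otimes\tau)$ and also for Schatten norms; see \cite{PX}.

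Let $C_c(G)\star C_c(G)$ be the span of the convolutions of two functions in $C_c(G)$, and put $\cA=\lambda(C_c(G)\star C_c(G))$. This space lies in every $L_q(\cL G)$ and is invariant under $y\mapsto\lambda_sy\lambda_t^*$.

We need one standard fact (cf.\ \cite[Section 4]{DH}). If $\zeta\in C_c(G)$ is positive definite and $\zeta(e)=1$, then $T_\zeta:\lambda(f)\mapsto\lambda(\zeta f)$ defines a unital, completely positive, trace preserving map on $\cL G$. On $L_2(\cL G)$ it is the contraction given by the same formula.

\subsection{Multilinear Fourier multipliers}
For $\phi\in L_\infty(G^{\times n})$ and $\lambda(f_i)\in\cA$ put
\[
T_\phi(\lambda(f_1),\ldots,\lambda(f_n))=\int_{G^{\times n}}\phi(t)f_1(t_1)\cdots f_n(t_n)\,\lambda_{t_1\cdots t_n}\,dt .
\]
This is $\lambda$ of a bounded function with compact support. The Plancherel identity gives, for $\lambda(g)\in\cA$,
\begin{equation}\label{Eqn=Pairing}
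\tau\big(T_\phi(\lambda(f_1),\ldots,\lambda(f_n))\lambda(g)\big)=\int_{G^{\times n}}\phi(t)f_1(t_1)\cdots f_n(t_n)\,g((t_1\cdots t_n)^{-1})\,dt .
\end{equation}

\subsection{Multilinear Schur multipliers}
We identify Hilbert--Schmidt operators on $L_2(G)$ with their kernels. For $\psi\in L_\infty(G^{\times n+1})$ the bounded multilinear map $M_\psi:S_2^{\times n}\to S_2$ is given by
\[
M_\psi(A_1,\ldots,A_n)(s_0,s_n)=\int_{G^{\times n-1}}\psi(s)A_1(s_0,s_1)\cdots A_n(s_{n-1},s_n)\,ds_1\ldots ds_{n-1}.
\]

\subsection{Multiplicatively bounded norms}\label{Sect=Norms}
For $T=T_\phi$ or $T=M_\psi$, the amplification $T^{(m)}$ is defined by
\[
T^{(m)}(a_1\otimes y_1,\ldots,a_n\otimes y_n)=a_1\cdots a_n\otimes T(y_1,\ldots,y_n),\qquad a_i\in M_m .
\]
Let $\|T^{(m)}\|\in[0,\infty]$ be the best constant $K$ in
\[
\|T^{(m)}(X_1,\ldots,X_n)\|_p\le K\prod_{i=1}^n\|X_i\|_{p_i}.
\]
Here $X_i\in M_m\otimes\cA$ in the Fourier case and $X_i\in M_m\otimes(S_2\cap S_{p_i})$ in the Schur case. Then $\|T\|_{(p_1,\ldots,p_n)}=\|T^{(1)}\|$ and $\|T\|_{\mb}=\sup_m\|T^{(m)}\|$. These are the norms of \cite{CKV}, where $T$ is extended to the closures of these domains.

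We compute Schur norms by duality. For $A_1,\ldots,A_{n+1}\in M_m\otimes S_2$, viewed as $M_m$-valued kernels, set
\[
\begin{split}
\Lambda_\psi(A_1,\ldots,A_{n+1})&=\Tr\big(M_\psi^{(m)}(A_1,\ldots,A_n)A_{n+1}\big)\\
&=\int_{G^{\times n+1}}\psi(s)\Tr\big(A_1(s_0,s_1)\cdots A_{n+1}(s_n,s_0)\big)\,ds .
\end{split}
\]
A \emph{step kernel} is a finite sum of terms $a\otimes1_{B\times B'}$, with $a\in M_m$ and $B,B'$ relatively compact Borel sets. Step functions are dense in $L_2(G)$, so step kernels are dense in $M_m\otimes S_{\min(2,q)}=M_m\otimes(S_2\cap S_q)$ for each $q$. Moreover $\Lambda_\psi$ is continuous for the $S_2$-norms. Hence $\|M_\psi^{(m)}\|\le K$ as soon as
\begin{equation}\label{Eqn=Step}
|\Lambda_\psi(A_1,\ldots,A_{n+1})|\le K\prod_{i=1}^{n+1}\|A_i\|_{p_i}\qquad\text{for all step kernels }A_i .
\end{equation}

\section{Transference from Fourier to Schur multipliers}\label{Sect=FS}

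In this section we prove Theorem \ref{Thm=A}. We first construct the test element.

\begin{lemma}\label{Lem=Projection}
Let $V$ be a neighbourhood of $e$ and let $0<\epsilon<1$. There is a non-zero $x=\lambda(f)\in\cA$ with
\[
\supp f\subseteq V,\qquad 0\le x\le1,\qquad \tau(x^2)\ge(1-\epsilon)\tau(x).
\]
\end{lemma}

\begin{proof}
Choose a compact symmetric neighbourhood $W$ of $e$ with $W^3\subseteq V$, and a continuous positive definite $\zeta$ supported in $W$ with $\zeta(e)=1$. Write $T=T_\zeta$. Let $\rho\in(0,1]$ be the supremum of $\|TP\|_2/\|P\|_2$ over all non-zero projections $P\in\cL G$ of finite trace. We claim that $\rho=1$.

Let $h=\lambda(g^**g)$ with $0\ne g\in C_c(G)$. For $t>0$ put $P_t=1_{(t,\infty)}(h)$ and $d(t)=\tau(P_t)\le\tau(h)/t$. Then $h=\int_0^{\|h\|}P_t\,dt$ in $L_2(\cL G)$, and $\|h\|_2^2=2\int_0^\infty t\,d(t)\,dt$. For $s\le t$ we have $0\le TP_t\le TP_s\le1$, and therefore
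\[
\tau(TP_s\,TP_t)\le\tau(TP_t)=d(t),\qquad \tau(TP_s\,TP_t)\le\|TP_s\|_2^2\le\rho^2d(s).
\]
Use the first bound when $s\le\rho t$ and the second when $\rho t<s\le t$. This gives
\[
\begin{split}
\|Th\|_2^2&=2\iint_{0<s\le t}\tau(TP_s\,TP_t)\,ds\,dt\\
&\le2\rho\int_0^\infty t\,d(t)\,dt+2\rho^2(\rho^{-1}-1)\int_0^\infty s\,d(s)\,ds=(2\rho-\rho^2)\|h\|_2^2 .
\end{split}
\]
As the support of $g$ shrinks to $e$, the Plancherel identity and $\zeta(e)=1$ give $\|Th\|_2/\|h\|_2\to1$. So $2\rho-\rho^2\ge1$, that is, $\rho=1$.

Now pick $P$ with $\|TP\|_2^2>(1-\epsilon)\tau(P)$. We have $TP=\lambda(k)$ with $k\in L_2(G)$ supported in $W$. Let $g\in C_c(G)$ be a probability density supported in $W$, and put
\[
f=(g*k)*g^*,\qquad x=\lambda(f)=\lambda(g)\,TP\,\lambda(g)^*.
\]
Then $x\in\cA$, $\supp f\subseteq V$, $0\le x\le1$ and $\tau(x)\le\tau(P)$. As the support of $g$ shrinks to $e$, we have $\tau(x^2)=\|f\|_2^2\to\|TP\|_2^2$. Thus eventually $\tau(x^2)>(1-\epsilon)\tau(P)\ge(1-\epsilon)\tau(x)$.
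\end{proof}

Since $0\le x\le 1$, we have $x^q\le x$ for $q\ge1$ and $x-x^{n+1}\le n(x-x^2)$. So the element of the lemma satisfies
\begin{equation}\label{Eqn=Flat}
\prod_{i=1}^{n+1}\|x\|_{p_i}\le\tau(x),\qquad 1-n\epsilon\le\frac{\tau(x^{n+1})}{\tau(x)}\le1 .
\end{equation}

\begin{theorem}\label{Thm=Main}
Let $\phi\in L_\infty(G^{\times n})$ and suppose that $K=\|T_\phi\|_{\mb}$ is finite. Then $\|M_{\wphi}\|_{\mb}\le K$.
\end{theorem}

\begin{proof}
For each compact symmetric neighbourhood $V$ of $e$ and each $0<\epsilon<1$, choose $x=\lambda(f)$ as in Lemma \ref{Lem=Projection}. Define a symbol on $G^{\times n+1}$ by
\begin{equation}\label{Eqn=Psi}
\psi_x(s)=\frac1{\tau(x)}\,\tau\Big(T_\phi\big(\lambda_{s_0}x\lambda_{s_1}^*,\ldots,\lambda_{s_{n-1}}x\lambda_{s_n}^*\big)\,\lambda_{s_n}x\lambda_{s_0}^*\Big).
\end{equation}
It is continuous by \eqref{Eqn=Pairing}, and $|\psi_x|\le K$ by H\"older's inequality and \eqref{Eqn=Flat}. We show that $\psi_x$ satisfies \eqref{Eqn=Step}, and that $\psi_x\to\wphi$ weak* as $V$ shrinks to $e$ and $\epsilon\to0$. For fixed step kernels, $\Lambda_\psi$ is the integral of $\psi$ against a fixed integrable function. So \eqref{Eqn=Step} then holds for $\wphi$ and every $m$, which proves the theorem.

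\medskip
\noindent\emph{Step 1: $\psi_x$ satisfies \eqref{Eqn=Step}.}
Let $A_1,\ldots,A_{n+1}$ be $M_m$-valued step kernels. After taking a common refinement, we may write
\[
A_i=\sum_{j,l=1}^Na_i(j,l)\otimes\frac{1_{B_j\times B_l}}{|B_j|^{1/2}|B_l|^{1/2}},\qquad a_i\in M_N(M_m),
\]
with disjoint relatively compact sets $B_j$ of positive measure. Then $\|A_i\|_{p_i}=\|a_i\|_{p_i}$. Choose points $s_{i,j}\in B_j$ for $0\le i\le n$ and $1\le j\le N$. Let $U_i\in M_N(M_m)\otimes\cL G$ be the diagonal unitary with entries $1\otimes\lambda_{s_{i,j}}$, $1\le j\le N$, and let $U_{n+1}=U_0$. Put
\[
X_i=U_{i-1}(a_i\otimes x)U_i^*\in M_{Nm}\otimes\cA,\qquad 1\le i\le n+1,
\]
so that $\|X_i\|_{p_i}=\|a_i\|_{p_i}\|x\|_{p_i}$. Multiplying out the matrices gives
\begin{multline*}
\frac1{\tau(x)}(\Tr\otimes\tau)\big(T_\phi^{(Nm)}(X_1,\ldots,X_n)X_{n+1}\big)\\
=\sum_{j_0,\ldots,j_n}\psi_x(s_{0,j_0},\ldots,s_{n,j_n})\Tr\big(a_1(j_0,j_1)\cdots a_{n+1}(j_n,j_0)\big).
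\end{multline*}
By H\"older's inequality and \eqref{Eqn=Flat}, the left hand side has modulus at most $K\prod_i\|A_i\|_{p_i}$. Now average over all the points $s_{i,j}$, independently and uniformly in $B_j$. The variables $s_{0,j_0},\ldots,s_{n,j_n}$ are independent even when some $j_i$ coincide. So each value of $\psi_x$ is replaced by the mean of $\psi_x$ over $B_{j_0}\times\cdots\times B_{j_n}$, and the right hand side becomes $\Lambda_{\psi_x}(A_1,\ldots,A_{n+1})$. This proves \eqref{Eqn=Step} for $\psi_x$.

\medskip
\noindent\emph{Step 2: $\psi_x\to\wphi$ weak*.}
We have $\lambda_sx\lambda_t^*=\lambda(f(s^{-1}\cdot t))$. Apply \eqref{Eqn=Pairing} and make the measure preserving substitution $t_i=(s_{i-1}u_{i-1})(s_iu_i)^{-1}$, where $u_0=e$. We obtain
\[
\psi_x(s)=\int_{G^{\times n}}\wphi(s_0,s_1u_1,\ldots,s_nu_n)\,\kappa_x(u)\,du,
\]
where
\[
\kappa_x(u)=\frac1{\tau(x)}\,f(u_1^{-1})f(u_1u_2^{-1})\cdots f(u_{n-1}u_n^{-1})f(u_n).
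\]
The function $\kappa_x$ vanishes unless every $u_j$ lies in $V^n$. Let $c_1,\ldots,c_n$ be bounded Borel functions on $G$, acting on $L_2(G)$ by multiplication. Since $x$ has kernel $f(uv^{-1})$ and $f=f^*$,
\[
\int_{G^{\times n}}\kappa_x(u)\,c_1(u_1)\cdots c_n(u_n)\,du=\frac{\langle c_1\,x\,c_2\,x\cdots x\,c_n\,f,\,f\rangle}{\tau(x)} .
\]
Taking all $c_j=1$ gives $\int\kappa_x=\tau(x^{n+1})/\tau(x)$, which tends to $1$ by \eqref{Eqn=Flat}. In general we may replace $c_j$ by $1_{V^n}c_j$. As $\|x\|\le1$ and $\|f\|_2^2=\tau(x^2)\le\tau(x)$, we get
\begin{equation}\label{Eqn=ProductBound}
\Big|\int_{G^{\times n}}\kappa_x(u)\,c_1(u_1)\cdots c_n(u_n)\,du\Big|\le\prod_{j=1}^n\sup_{V^n}|c_j| .
\end{equation}

Let $b=b_0\otimes\cdots\otimes b_n$ with $b_j\in C_c(G)$ and $|b_j|\le1$. Substituting $v_0=s_0$ and $v_j=s_ju_j$ gives $\int\psi_x\,b=\int\wphi\,b^x$, where
\[
b^x(v)=b_0(v_0)\int_{G^{\times n}}\kappa_x(u)\prod_{j=1}^nb_j(v_ju_j^{-1})\,du .
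\]
Replace the functions $u_j\mapsto b_j(v_ju_j^{-1})$ by the constants $b_j(v_j)$, one at a time, and estimate each difference by \eqref{Eqn=ProductBound}. Together with \eqref{Eqn=Flat}, this yields
\[
\|b^x-b\|_\infty\le n\epsilon+\sum_{j=1}^n\ \sup_{v\in G,\ u\in V^n}|b_j(vu^{-1})-b_j(v)| .
\]
The right hand side tends to $0$ by uniform continuity, and the supports of the $b^x$ eventually lie in one compact set. Hence $\int\psi_x\,b\to\int\wphi\,b$. Such functions $b$ span a dense subspace of $L_1(G^{\times n+1})$, and $|\psi_x|\le K$. Therefore $\psi_x\to\wphi$ weak*.
\end{proof}

\begin{remark}
The kernels $\kappa_x$ need not be positive, and we do not claim that they are uniformly bounded in $L_1$. The bound \eqref{Eqn=ProductBound} on elementary tensors is enough, because the boundedness of $T_\phi$ already makes the symbols $\psi_x$ uniformly bounded.
\end{remark}

\begin{remark}
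For discrete $G$ one may take $x=1$, and then $\psi_x=\wphi$. For abelian $G$, the Fourier transform of $f$ is nearly the indicator function of a F\o lner set in the dual group. Lemma \ref{Lem=Projection} thus plays the role that the F\o lner condition plays in the next section. The lemma uses that $\tau$ is a trace, so our proof does not cover the non-unimodular groups treated in \cite{Vos}.
\end{remark}

\section{The converse for amenable groups}\label{Sect=SF}

An amenable group has a net of compact sets $F$ of positive measure such that $|tF\,\triangle\,F|/|F|\to0$ uniformly for $t$ in compact sets. We follow the argument of \cite{NR,CS,CKV}, without ultraproducts as in \cite{Vos}. Together with Theorem \ref{Thm=Main}, the next result gives Theorem \ref{Thm=B}.

\begin{theorem}\label{Thm=Amenable}
Let $G$ be amenable and $\phi\in L_\infty(G^{\times n})$. Then $\|T_\phi^{(m)}\|\le\|M_{\wphi}^{(m)}\|$ for every $m$.
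\end{theorem}

\begin{proof}
Let $P_F$ be multiplication by $1_F$. For $X\in M_m\otimes\cA$ and $1\le q\le\infty$ we have
\[
\|P_FXP_F\|_q\le|F|^{1/q}\|X\|_q
\]
(see \cite[Theorem 5.1]{CS}). Indeed, this is clear for $q=\infty$. For $q=1$, factor $X$ as a product of two $L_2$-elements and use $\|ZP_F\|_2=|F|^{1/2}\|Z\|_2$. The other cases follow by interpolation.

Let $X_i=\lambda(f_i)\in M_m\otimes\cA$ and $A_i=|F|^{-1/p_i}P_FX_iP_F$ for $1\le i\le n+1$. With $t_i=s_{i-1}s_i^{-1}$, we find that $\Lambda_{\wphi}(A_1,\ldots,A_{n+1})$ equals
\[
\int_{G^{\times n}}\phi(t)\Tr\big(f_1(t_1)\cdots f_n(t_n)f_{n+1}((t_1\cdots t_n)^{-1})\big)\frac{|F\cap t_1F\cap\cdots\cap t_1\cdots t_nF|}{|F|}\,dt .
\]
Along the net the last factor tends to $1$ uniformly on compact sets. Put $Y=T_\phi^{(m)}(X_1,\ldots,X_n)$. By \eqref{Eqn=Pairing} we obtain, for every $Z=X_{n+1}\in M_m\otimes\cA$,
\begin{equation}\label{Eqn=Dual}
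|(\Tr\otimes\tau)(YZ)|\le\|M_{\wphi}^{(m)}\|\,\|Z\|_{p_{n+1}}\prod_{i=1}^n\|X_i\|_{p_i}.
\end{equation}

Now let $Z\in M_m\otimes\cL G$ be any element whose support has finite trace. Let $\zeta(t)=|F\cap tF|/|F|$, which is positive definite, and let $g\in C_c(G)$ be a probability density. The element $(1\otimes\lambda(g*g))(\id\otimes T_\zeta)(Z)$ lies in $M_m\otimes\cA$, and its $L_{p_{n+1}}$-norm is at most that of $Z$. It converges to $Z$ in $L_2$ as $F$ runs through the net and $\supp g$ shrinks to $e$. Since $Y$ lies in $L_2$, inequality \eqref{Eqn=Dual} holds for $Z$. Taking the supremum over such $Z$ with $\|Z\|_{p_{n+1}}\le1$ gives the required bound for $\|Y\|_p$.
\end{proof}

\begin{thebibliography}{GPPW}

\bibitem[AK]{AK} C.~Arhancet, C.~Kriegler, \emph{Decomposable Fourier multipliers and an operator-algebraic characterization of amenability}, arXiv:2205.13823.

\bibitem[BF]{BF} M.~Bo\.zejko, G.~Fendler, \emph{Herz--Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group}, Boll. Un. Mat. Ital. A (6) {\bf 3} (1984), 297--302.

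\bibitem[CJKM]{CJKM} M.~Caspers, B.~Janssens, A.~Krishnaswamy-Usha, L.~Miaskiwskyi, \emph{Local and multilinear noncommutative de Leeuw theorems}, Math. Ann. {\bf 388} (2024); arXiv:2201.10400.

\bibitem[CKV]{CKV} M.~Caspers, A.~Krishnaswamy-Usha, G.~Vos, \emph{Multilinear transference of Fourier and Schur multipliers acting on non-commutative $L_p$-spaces}, Canad. J. Math. {\bf 75} (2023); arXiv:2206.00549.

\bibitem[CPPR]{CPPR} M.~Caspers, J.~Parcet, M.~Perrin, \'E.~Ricard, \emph{Noncommutative de Leeuw theorems}, Forum Math. Sigma {\bf 3} (2015), e21.

\bibitem[CS]{CS} M.~Caspers, M.~de la Salle, \emph{Schur and Fourier multipliers of an amenable group acting on non-commutative $L^p$-spaces}, Trans. Amer. Math. Soc. {\bf 367} (2015), 6997--7013.

\bibitem[Ch]{Cheeger} J.~Cheeger, \emph{A lower bound for the smallest eigenvalue of the Laplacian}, Problems in Analysis, Princeton Univ. Press, 1970, 195--199.

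\bibitem[Co]{Connes} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) {\bf 104} (1976), 73--115.

\bibitem[DH]{DH} J.~De Canni\`ere, U.~Haagerup, \emph{Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups}, Amer. J. Math. {\bf 107} (1985), 455--500.

\bibitem[GPPW]{GPPW} A.~Gonz\'alez-P\'erez, J.~Parcet, J.~P\'erez Garc\'ia, S.~Wang, \emph{Radial Schur multipliers on trees and the failure of Fourier--Schur transference}, arXiv:2610.15881.

\bibitem[Ha]{Hastings} M.~B.~Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A {\bf 76} (2007), 032315.

\bibitem[LS]{LS} V.~Lafforgue, M.~de la Salle, \emph{Noncommutative $L^p$-spaces without the completely bounded approximation property}, Duke Math. J. {\bf 160} (2011), 71--116.

\bibitem[NR]{NR} S.~Neuwirth, \'E.~Ricard, \emph{Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group}, Canad. J. Math. {\bf 63} (2011), 1161--1187.

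\bibitem[PRS]{PRS} J.~Parcet, \'E.~Ricard, M.~de la Salle, \emph{Fourier multipliers in $\mathrm{SL}_n(\mathbf{R})$}, Duke Math. J. {\bf 171} (2022); arXiv:1811.07874.

\bibitem[PX]{PX} G.~Pisier, Q.~Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the Geometry of Banach Spaces, Vol.~2, North-Holland, 2003, 1459--1517.

\bibitem[Vo]{Vos} G.~Vos, \emph{Transference of multilinear Fourier and Schur multipliers acting on non-commutative $L_p$-spaces for non-unimodular groups}, Glasg. Math. J., published online 2024; arXiv:2308.16595.

\end{thebibliography}

\end{document}
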